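\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\boldsymbol{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lv}{\mathsf{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fr}{\mathrm{Frob}}

\title{The mod $p$ kernel of the theta operator for Hermitian modular forms and modular forms of weight one}
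\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study Hermitian modular forms of degree $m$ and weight $m+p-1$ in the mod $p$ kernel of the theta operator. For every $m\ge2$ and every level prime to $p$, we prove that their Galois representations have one of two shapes: that of a theta series of rank $m$, or that of an Ikeda lift of a mod $p$ modular form of weight one. We also construct elements of the kernel from non-dihedral forms of weight one.
\end{abstract}

\section{Introduction}

Let $F=\sum a(H)q^H$ be a Siegel or Hermitian modular form, and let $p$ be a prime. One says that $F$ lies in the mod $p$ kernel of the theta operator if
$$
\varTheta(F):=\sum a(H)\det(H)\,q^H\equiv0\pmod p .
$$
In degree one, Serre \cite{Se} and Katz \cite{Kat} showed that the $q$-expansions in the kernel are the $p$-th powers. The first non-constant ones have weight $p$, and they correspond to mod $p$ forms of weight one.

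Nagaoka and Takemori \cite{NT} raised the problem of describing the kernel in a given weight in higher degree. For Siegel modular forms, there are constructions by Eisenstein series \cite{Na}, \cite{NT} and by theta series \cite{BKN}, and there are restrictions on the weight \cite{BKT}. For Hermitian modular forms of degree $m$, the role of the weight $p$ is played by $m+p-1$ (Remark \ref{remarks} (1)). The first Eisenstein series of \cite[Theorem 3.3]{NT} has this weight. So do the theta series of degree $2$ and weight $12$ found for $p=11$ in \cite{KN} and \cite{NT2}; see also \cite{Na2}. These works exhibit particular elements of the kernel.

In this paper we treat all elements of the kernel in weight $m+p-1$. Let $\K$ be the imaginary quadratic field, and let $p>m+1$ be unramified in $\K$. A mod $p$ eigenform has a Galois representation $\rho$ of $G_{\K}$ of dimension $2m$. Let $\varepsilon$ be the mod $p$ cyclotomic character, and put $[m]=1\oplus\varepsilon\oplus\dots\oplus\varepsilon^{m-1}$. We prove that, if the form lies in the kernel, then
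$$
\rho\simeq(\chi\otimes[m])\oplus\tau
\qquad\text{or}\qquad
\rho\simeq r_g|_{G_{\K}}\otimes\chi\otimes[m]
$$
(Theorem \ref{main1}). Here $\chi$ is a character, and $r_g$ belongs to an elliptic mod $p$ eigenform $g$ of weight one. If the first shape does not hold, the Fourier coefficients are moreover constant on special genera. Conversely, forms of weight one give essential elements of the kernel, whether or not they lift to characteristic zero (Theorem \ref{main2}). Thus, as in degree one, the kernel detects odd two-dimensional Galois representations unramified at $p$.

The two shapes are those which Arthur's conjectures predict for complex forms of weight $m$. This does not apply to our forms. They are reductions of forms of weight $m+p-1>2m$, where there is no such restriction. The proof has three steps.
\begin{enumerate}
\item The Fourier--Jacobi coefficients of an element of the kernel lead to mod $p$ forms of weight one. This reduction to the theorem of Serre and Katz is modelled on \cite{BKT}.
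\item Let $q\equiv1\pmod p$ be a prime at which such a form of weight one has no Frobenius eigenvalue in common with $\rho$. We show that it is then a trace from level $\Gamma_1(q)$. The tool is Smith theory, as used by Treumann and Venkatesh \cite{TV}. On the other hand, a form of weight one with irreducible Galois representation is not a trace from all Taylor--Wiles levels. The reason is the defect in the Taylor--Wiles count which Calegari and Geraghty studied in \cite{CG}; see also \cite{Cal}.
\item Hence certain local types never occur in the Fourier--Jacobi coefficients. We turn this into a statement on local components, in the spirit of Howe's theory of low rank \cite{Ho}, and conclude by the theory of derivatives of Bernstein and Zelevinsky \cite{BZ}.
\end{enumerate}

\section{The kernel in weight $m+p-1$}

Let $\K$ be an imaginary quadratic field with discriminant $-D$ and quadratic character $\chi_{\K}$. Throughout the paper we assume
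$$
m\ge2,\qquad p>m+1,\qquad p\nmid D .
$$
In particular $p\ge5$. We fix a valuation ring $\cO$ of $\overline{\Q}\subset\mathbb{C}$ above $p$, with residue field $\F=\overline{\F}_p$. We write $\A$ for the ring of finite adeles of $\Q$ with the component at $p$ removed.

\subsection{Hermitian modular forms}

Let $G_n=U(n,n)$, acting on the Hermitian upper half space $\mathcal{H}_n$. Let $N_n$ be the unipotent radical of its Siegel parabolic subgroup, and put $\lv(u)=\mathrm{diag}(u,(u^*)^{-1})$.

A modular form of degree $n$, weight $k$ and level prime to $p$ is a function $F(Z,g)$ on $\mathcal{H}_n\times G_n(\A)$ with the following properties. It is holomorphic in $Z$ (also at the cusps), it is right invariant under an open subgroup, and
$$
F(\gamma Z,\gamma g)=\det(c_\gamma Z+d_\gamma)^kF(Z,g)\qquad(\gamma\in G_n(\Z_{(p)})).
$$
The group $G_n(\A)$ acts by right translation. The functions $F(\cdot,g)$ are classical modular forms, which we call the {\it components} of $F$. We write $F(Z,1)=\sum a(H;F)q^H$.

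We call $F$ integral if $a(H;gF)\in\cO$ for all $H$ and $g$. Reducing all these coefficients, we obtain a smooth representation $\widetilde M_k^{(n)}$ of $G_n(\A)$ over $\F$. By the $q$-expansion principle \cite{Lan}, integrality and vanishing mod $p$ can be tested at one cusp on each connected component of the Shimura variety.

\subsection{Theta operator}

For $1\le n\le m$, we define
$$
\cA_n=\{\,F\in\widetilde M^{(n)}_{n+p-1}\mid \det(H)\,a(H;gF)=0\text{ for all }H\text{ and }g\,\}.
$$
This is a representation of $G_n(\A)$.

The space $\cA_m$ contains the kernel in the classical sense. Indeed, let $F$ be a form of weight $m+p-1$ for a congruence subgroup of $SU(m,m)$ of level prime to $p$, with coefficients in $\cO$ and $\varTheta(F)\equiv0$. Extend it by zero to the other connected components. Since $\varTheta$ is induced by an algebraic differential operator (\cite{EFG}, \cite{dSG}), the congruence holds at every cusp. So $F$ defines an element of $\cA_m$.

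\begin{Thm}[Katz \cite{Kat}]\label{Katz}
Let $f\ne0$ be an elliptic mod $p$ modular form of weight $k$ and level prime to $p$, with $\varTheta(f)=0$. Then $f(q)=g(q^p)$, where $g$ is a Katz modular form of some weight $k'\ge0$ with $pk'\le k$ and $k'\equiv k\pmod{p-1}$.
\end{Thm}

Hence every component of an element of $\cA_1$ is $g(q^p)$, with $g$ of weight one. The map $g\mapsto g(q^p)$ commutes with the Hecke and diamond operators prime to $p$.

\subsection{Hecke operators and Galois representations}

The letter $\fl$ always denotes a prime of $\K$ above an odd prime $\ell\ne p$ which splits in $\K$. It identifies $G_n(\Q_\ell)$ with $\GL_{2n}(\Q_\ell)$. All representations of $\GL_N(\Q_\ell)$ are smooth representations over $\F$. We write $\times$ for normalized parabolic induction, and $\nu=|\det|$.

Let $T_i$ be the spherical Hecke operator of $\mathrm{diag}(\ell1_i,1_{N-i})$. The {\it Hecke polynomial} is
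$$
\sum_{i=0}^N(-1)^i\ell^{i(i-1)/2}\,T_i\,X^{N-i}.
$$
If an unramified character $\xi$ of $\Q_\ell^\times$ lies in the supercuspidal support of an irreducible representation of $\GL_N(\Q_\ell)$, we call $\ell^{(N-1)/2}\xi(\ell)$ a {\it root} of that representation. For a spherical representation, these are the roots of the Hecke polynomial. We use the following known facts.

\begin{enumerate}
\item[(F1)] (\cite{Vi2}, \cite{He}.) The category of representations of $\GL_N(\Q_\ell)$ is a product of blocks, indexed by the inertial classes of supercuspidal supports. Its center separates supercuspidal supports. In particular, if a representation is generated by spherical generalized eigenvectors with Hecke polynomial $P$, then all its irreducible subquotients have the roots of $P$.
\item[(F2)] For $n=1$ and $n=m$ there is a decomposition $\cA_n=\bigoplus_\rho\cA_{n,\rho}$ into $G_n(\A)$-modules. Here $\rho:G_{\K}\to\GL_{2n}(\F)$ is semisimple with finite image. Each element of $\cA_{n,\rho}$ is, for almost all $\fl$, a spherical generalized eigenvector with Hecke polynomial $\det(X-\rho(\Fr_\fl))$. The same holds, with representations of dimension $m$, for mod $p$ automorphic forms on a definite unitary group in $m$ variables. This follows from the Deligne--Serre lemma and the Galois representations of cohomological cusp forms \cite{Sk}. Note that $m+p-1>2m$, and that the Siegel operator reduces us to cusp forms.
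\item[(F3)] (\cite{Car}, \cite{Vi3}.) For every $\fl$, the supercuspidal support of any irreducible $\GL_2(\Q_\ell)$-subquotient of $\cA_{1,\sigma}$ corresponds to the semisimplification of $\sigma$ at $\fl$. Supercuspidal representations correspond to irreducible ones.
\end{enumerate}
Frobenius elements are arithmetic, so that $\varepsilon(\Fr_\fl)=\ell$.

\subsection{Main results}

We call $F\in\cA_m$ {\it genus invariant} if
$$
a(H;\lv(u)gF)=a(H;gF)\qquad\text{for all }H>0,\ u\in SU(H)(\A),\ g\in G_m(\A).
$$
For a form of level one, this implies that $a(H;F)$ mod $p$ depends only on the classes of $H>0$ under the groups $\SL_m(\cO_{\K}\otimes\Z_v)$, where $v$ runs over all primes. Our first result is the following.

\begin{Thm}\label{main1}
Suppose that $\cA_{m,\rho}\ne0$.
\begin{enumerate}
\item[(a)] If some element of $\cA_{m,\rho}$ is not genus invariant, then
$$\rho\simeq(\chi\otimes[m])\oplus\tau .$$
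Here $\chi$ is a character, and $\tau$ is a twist of the representation attached to a mod $p$ form on a definite unitary group in $m$ variables.
\item[(b)] If every element of $\cA_{m,\rho}$ is genus invariant, then
$$\rho\simeq r_g|_{G_{\K}}\otimes\chi\otimes[m].$$
Here $\chi$ is a character, and $r_g:G_{\Q}\to\GL_2(\F)$ is attached to a Katz eigenform $g$ of weight one and level prime to $p$.
\end{enumerate}
In particular $\rho$ is always reducible. If it has no constituent of dimension one, then we are in case (b).
\end{Thm}

The second result shows that case (b) occurs with irreducible $r_g|_{G_{\K}}$, already at level one.

\begin{Thm}\label{main2}
Assume that $D$ is prime and $m\equiv2\pmod4$. Let $g$ be a normalized cuspidal Katz eigenform over $\F$ of weight one, level $D$ and character $\chi_{\K}$, such that $r_g|_{G_{\K}}$ is irreducible. Then there is a cusp form $F$ of weight $m+p-1$ for $SU(m,m)(\Z)$, with coefficients in $\cO$, such that
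$$
F\not\equiv0,\qquad\varTheta(F)\equiv0 .
$$
Every Galois representation occurring in $F$ is a twist of $r_g|_{G_{\K}}\otimes[m]$.
\end{Thm}

\begin{Ex}
There is an octahedral form of weight one and level $283$ \cite{Se2}. Hence, over $\Q(\sqrt{-283})$, for every $m\equiv2\pmod4$ and every prime $p>m+1$ with $p\ne283$, the kernel contains a cusp form of level one whose eigenvalues are not of the shape (a).
\end{Ex}

\begin{Rem}\label{remarks}
(1) Let $F$ be in the kernel and of weight $k<m+p-1$. The operators of \S\ref{global} lead to elliptic forms of weight less than $p$, which are constant by Theorem \ref{Katz}. So $a(H;F)\equiv0$ for every $H>0$ of rank $m-1$ modulo $p$. On the other hand, every system of eigenvalues occurs in the kernel in some large weight, as $F(pZ)$ shows.

(2) The Eisenstein series of \cite[Theorem 3.3]{NT} is essential only when $p$ is inert in $\K$. If $p$ splits, then the prime furnished by the key lemma in the proof of that theorem is never $p$. So all coefficients with $H>0$ vanish mod $p$. Theorem \ref{main2} covers both split and inert $p$.

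(3) The shape (a) is that of the theta series of definite Hermitian lattices of rank $m$. We do not prove that the forms in case (a) are linear combinations of such series. Nor do we prove that the construction of Theorem \ref{main2} exhausts case (b) at level one.
\end{Rem}

\section{Fourier--Jacobi coefficients}

\subsection{The global operators}\label{global}

Let $2\le n\le m$. Let $\mathsf{H}$ be the unipotent radical of the stabilizer in $G_n$ of the first isotropic coordinate line. It is a Heisenberg group, normalized by $G_{n-1}$.

Fix a unitary Hecke character $\mu$ of $\K$ which is unramified at $p$ and restricts to $\chi_{\K}$ on the ideles of $\Q$. Let $t\in\Z_{(p)}^\times$ be positive. Let $\omega_t$ be the Weil representation of $\mathsf{H}(\A)\rtimes G_{n-1}(\A)$, split by $\mu$, whose central character is inverse to that of the $t$-th Fourier--Jacobi coefficient. It acts on the space $\mathcal{S}$ of Schwartz functions on $(\K\otimes\A)^{n-1}$. We choose the infinity type of $\mu$ so that the theta functions of the dual of $\omega_t$ have the automorphy factor $\det(c_\gamma Z+d_\gamma)$.

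The character
$$\eta=\mu\,|\cdot|_{\K}^{1/2}$$
is algebraic, and its values on ideles prime to $p$ are units in $\cO$. Hence $\omega_t$ preserves the $\cO$-valued functions. We also write $\eta$ for the resulting character $G_{\K}\to\F^\times$. From now on we only use primes $\fl$ such that $\mu$ is unramified above $\ell$.

The theta decomposition of the $t$-th Fourier--Jacobi coefficient, in its adelic form \cite[\S1]{Ik1}, attaches to a form $F$ of degree $n$ and weight $k$ and to $\varphi\in\mathcal{S}$ a form $j_t(F\otimes\varphi)$ of degree $n-1$ and weight $k-1$. Its level is prime to $p$, because $t$ is a unit. The map $j_t$ is $\mathsf{H}(\A)$-invariant and $G_{n-1}(\A)$-equivariant, and
\begin{equation}\label{jt}
a\big(T;j_t(F\otimes\varphi)\big)=\int\varphi(x)\,
a\Big(t\perp T;\ \lv\big(\begin{smallmatrix}1&x\\0&1_{n-1}\end{smallmatrix}\big)F\Big)\,dx .
\end{equation}
The Haar measure has values in $\Z_{(p)}$, and $\det(t\perp T)=t\det T$. Therefore $j_t$ induces a map
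$$
j_t:\cA_n\otimes\mathcal{S}_{\F}\longrightarrow\cA_{n-1}.
$$

\begin{Lem}\label{inj}
Let $F\in\cA_n$, and let $\Sigma$ be a finite set of primes different from $p$. Suppose that $j_t(gF\otimes\varphi)=0$ for all $t$, all $\varphi$, and all $g\in G_n(\A)$ which are trivial at $\Sigma$. Then $F=0$.
\end{Lem}

\begin{proof}
By \eqref{jt}, we have $a(H;gF)=0$ whenever the entry $h_{11}$ of $H$ is a $p$-unit. Suppose that $a(H_0;gF)\ne0$ for some $H_0$.

We use the integral extract of \cite{BN}. Let $f=\sum a(H;gF)q^{h_{11}}$, where $H$ runs over the matrices which have the same lower right block of size $n-1$ as $H_0$, and whose other off-diagonal entries are congruent to those of $H_0$ modulo a large integer prime to $p$. This series is obtained by twisting, restricting to $\mathcal{H}_1\times\mathcal{H}_{n-1}$, and taking one coefficient in the second variable. So it is an elliptic form of weight $n+p-1$ and level prime to $p$. If the modulus is large, one of its coefficients is $a(H_0;gF)$.

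Thus $f\ne0$ and $\varTheta(f)=0$. Since $2\le n\le p-2$, Theorem \ref{Katz} gives $k'\ge2$, and so $2p\le n+p-1$. This is false. Hence $F(\cdot,g)=0$. By weak approximation, these $g$ meet every connected component.
\end{proof}

\subsection{The local functor}

For a representation $M$ of $\GL_{2n}(\Q_\ell)$, we put
$$J(M)=(M\otimes\omega_{1,\ell})_{\mathsf{H}(\Q_\ell)}.$$
This is an exact functor to representations of $\GL_{2n-2}(\Q_\ell)$. The group $\mathsf{H}(\Q_\ell)$ consists of the upper unipotent matrices with non-zero off-diagonal entries only in the first row and the last column. Let $L$ be the subgroup given by the last column. Let $\psi$ be the standard character of the entry $(1,2n)$, regarded as a character of $L$.

We may realize $\omega_{1,\ell}$ by compact induction from $L$. This gives
\begin{equation}\label{model}
J(M)\simeq M_{L,\psi}\otimes\mu_\fl\nu^{-1/2}\simeq\mu_\fl\otimes\Phi^-(M)|_{\GL_{2n-2}},
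\end{equation}
where $\Phi^-$ is the functor of \cite{BZ}. The first isomorphism sends $v\otimes\varphi$ to the class of $\int\varphi(x)\,xv\,dx$, with $x$ running over the first row. Let $M^{(i)}$ be the $i$-th derivative of $M$, and let $\cG_k$ be the Gelfand--Graev representation of $\GL_k(\Q_\ell)$. By \cite[\S3]{BZ} and \cite[III.1]{Vi1} (see also \cite{Ch}), $J(M)$ has a filtration with graded pieces
\begin{equation}\label{BZ}
\mu_\fl\otimes\big(\nu^{1/2}M^{(i)}\times\cG_{i-2}\big)\qquad(2\le i\le2n).
\end{equation}

We may also realize $\omega_{1,\ell}$ by compact induction from $\mathsf{H}\cap N_n$. This identifies $J(M)$ with the twisted coinvariants under $\mathsf{H}\cap N_n$. Let $n=m$, and let $\mathrm{Co}(M)$ be the coinvariants of $M$ for a non-degenerate character of $N_m(\Q_\ell)$. It is a representation of the stabilizer $\GL_m(\Q_\ell)$. By iteration we obtain:
\begin{equation}\label{Wh}
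\mathrm{Co}(M)\text{ is the space of Whittaker coinvariants of }J^{m-1}(M).
\end{equation}
Under this identification, a central element $z\in\Z_\ell^\times$ of $\GL_2$ acts as $\mathrm{diag}(1,\dots,1,z)\in\GL_m$.

\begin{Lem}\label{local}
(1) Let $\pi$ be the irreducible representation of $\GL_{2m}(\Q_\ell)$ attached to a supercuspidal multisegment by the Zelevinsky classification (\cite{Vi2}, \cite{MS}). If all segments have length less than $m$, then every supercuspidal representation of $\GL_2(\Q_\ell)$ is a subquotient of $J^{m-1}(\pi)$.

(2) Let $\xi$ be an unramified character of $\GL_m(\Q_\ell)$, and let $\pi'$ be an irreducible representation of $\GL_m(\Q_\ell)$. Let $\alpha,\alpha\ell,\dots,\alpha\ell^{m-1}$ be the roots which $\xi$ contributes to $\xi\times\pi'$. Let $\xi_1$ be the unramified character of $\Q_\ell^\times$ which gives the root $\alpha\,\eta(\fl)^{m-1}$ on $\GL_2$. Then $J^{m-1}(\xi\times\pi')$ has a finite filtration in which each piece is either $\xi_1\times W$, with $W$ a representation of $\Q_\ell^\times$, or a multiple of an unramified character having $\xi_1$ in its support. If $\pi'=\xi'$ is also an unramified character, then $J^{m-1}(\xi\times\xi')=\xi_1\times\xi_1'$.

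(3) We have $\mathrm{Co}(\xi\times\pi')\simeq\xi\otimes\pi'$.
\end{Lem}

\begin{proof}
(1) Say that a representation $M$ of $\GL_{2n}$ has depth $r$ if the iterated derivative $M^{(i_1)\cdots(i_r)}$ is non-zero for some $i_1\ge\dots\ge i_r\ge1$ with sum $2n$. By the classification, $\pi$ has depth equal to the greatest length of its segments.

Suppose that $M$ has depth $r\le n-1$. If $r=1$, then $J(M)$ has the subquotient $\cG_{2n-2}$ by \eqref{BZ}, so it has depth $1$. If $r\ge2$, then $i_1\ge3$. By the Leibniz rule, the piece of \eqref{BZ} with $i=i_1$ has a non-zero derivative of type $(i_1+i_2-2,i_3,\dots,i_r)$. So $J(M)$ has depth $r-1$.

By induction $J^{m-2}(\pi)$ has depth $1$, and $J^{m-1}(\pi)$ has the subquotient $\cG_2$. Every supercuspidal representation is a quotient of $\cG_2$.

(2) The only non-zero derivative of positive order of a character is the first one, which removes the last element of its segment. By \eqref{BZ} and the Leibniz rule, $J^s(\xi\times\pi')$ is therefore filtered by representations $\xi''\times W$, where $\xi''$ is a character of $\GL_b$ with $b\ge m-s$. The segment of $\xi''$ begins with $\eta_\fl^{\,s}$ times the first element of the segment of $\xi$. On $\GL_{2m}$, that first element gives the root $\alpha\ell^{m-1}$. On $\GL_2$ it gives the root $\alpha$. Now take $s=m-1$. For $\xi\times\xi'$, only $i=2$ contributes at each step.

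(3) Let $X$ be the $m$-dimensional subspace fixed by $N_m$. We apply the geometric lemma to the orbits of the Siegel parabolic subgroup on the $m$-dimensional subspaces $Y$, where $\xi$ is a character of $\GL(Y)$. Consider the elements $u\in N_m$ such that $u-1$ has image in $X\cap Y$. They stabilize $Y$ and act trivially on the inducing representation. If $X\cap Y\ne0$, a non-degenerate character is non-trivial on them. So only the open orbit contributes, and it gives $\xi\otimes\pi'$.
\end{proof}

\subsection{Comparison}

Let $\Sigma$ be a finite set of primes $\fl$ above distinct rational primes. We put $G_{n,\Sigma}=\prod_{\fl\in\Sigma}\GL_{2n}(\Q_\ell)$, and we apply $J$ at all primes of $\Sigma$ at once.

Fix $t$, a Schwartz function $\varphi^\Sigma$ away from $\Sigma$, and $g\in G_n(\A)$ trivial at $\Sigma$. The map $F\otimes\varphi_\Sigma\mapsto j_t(gF\otimes\varphi_\Sigma\varphi^\Sigma)$ factors through the analogue of $J(\cA_n)$ for $\omega_t$. The element $d_t=\mathrm{diag}(t,1,\dots,1)\in G_{n,\Sigma}$ commutes with $G_{n-1,\Sigma}$ and identifies this analogue with $J(\cA_n)$. We obtain $G_{n-1,\Sigma}$-maps $J(\cA_n)\to\cA_{n-1}$, which we call {\it coefficient maps}.

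\begin{Lem}\label{sep}
Let $M$ be a representation of $G_{n,\Sigma}$, and let $f_i:M\to\cA_n$ be a family of equivariant maps with no common kernel. Then the composites of the maps $J(f_i)$ with the coefficient maps have no common kernel on $J(M)$.
\end{Lem}

\begin{proof}
We write the proof for $\Sigma=\{\fl\}$; the general case differs only in notation. Let $v\in M$, and suppose that all the composites kill its class in $M_{L,\psi}$. Choose $r$ so large that $v$ is fixed by the principal congruence subgroup of level $\ell^r$. Let $L_r\subset L$ be the subgroup with entries in $\ell^{-r}\Z_\ell$. Let $e$ be the projector to the vectors on which $L_r$ acts by $\psi$.

Let $x$ lie in the first row of $\mathsf{H}(\Q_\ell)$. Comparing the characters of $L_r$, we see that the class of $xev$ in $M_{L,\psi(t\,\cdot)}$ vanishes unless $t\equiv1$ and $x\equiv0\pmod{\ell^r}$. In that case $xev=ev$, this vector has the same class as $v$, and $d_tv=v$.

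Hence, for all $t$, $\varphi$ and $g$ as in Lemma \ref{inj}, the form $j_t(gf_i(ev)\otimes\varphi)$ is a linear combination of values of the composites at $v$. So it is zero. Lemma \ref{inj} gives $f_i(ev)=0$ for all $i$. Thus $ev=0$, and the class of $v$ is zero.
\end{proof}

From now on we fix $\rho$ with $V:=\cA_{m,\rho}\ne0$. Let $\cJ\subset\cA_1$ be the span of all forms
$$
j_{t_{m-1}}\big(\cdots j_{t_1}(F\otimes\varphi_1)\cdots\otimes\varphi_{m-1}\big)\qquad(F\in V).
$$
It is a $G_1(\A)$-submodule, and it is non-zero by Lemma \ref{inj}. We say that $\sigma$ {\it occurs in} $\cJ$ if $\cJ\cap\cA_{1,\sigma}\ne0$. Applying Lemma \ref{sep} $m-1$ times, we obtain the following for every $G_{m,\Sigma}$-submodule $M$ of $V$:
\begin{equation}\label{separate}
\text{the $G_{1,\Sigma}$-maps }J^{m-1}(M)\to\cJ\text{ have no common kernel.}
\end{equation}

\section{Modular forms of weight one}

\subsection{Forms on $U(1,1)$}

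\begin{Lem}\label{GL2}
Let $h\in\cA_{1,\sigma}$ be an eigenvector for the center of $G_1(\A)$, and suppose that $h(\cdot,1)$ has level $\Gamma(M)$. Write $h(Mz,1)=f(q^p)$, with $f$ of weight one on $\Gamma_1(M^2)$. If $r$ is the Galois representation of a system of eigenvalues occurring in $f$, then $r|_{G_{\K}}$ is a twist of $\sigma$.
\end{Lem}

\begin{proof}
Extend the central character of $h$ to a smooth character $\kappa$ of $(\K\otimes\A)^\times$ such that $\kappa(\alpha)=\alpha^p$ for every $\alpha\in\K^\times$ which is a unit at $p$. If $g\in\GL_2(\A)$ and $\det g=y\bar y$, put $h'(z,g)=\kappa(y)h(z,y^{-1}g)$. Extend $h'$ by the transformation law under $\GL_2(\Z_{(p)})^+$, and by zero on the remaining components.

This is a mod $p$ form on $\GL_2$ with $h'(\cdot,1)=h(\cdot,1)$. At a split prime, the actions of $\GL_2(\Q_\ell)$ on $h'$ and on $h$ differ by the character $\kappa_{\bar\fl}\circ\det$. So the assertion holds for the systems of eigenvalues in $h'$. Those in $f$ are twists of them by Dirichlet characters.
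\end{proof}

Every non-zero submodule of $\cA_{1,\sigma}$ contains such an $h$ with $h(\cdot,1)\ne0$. Hence $\sigma$ is a twist of $r_g|_{G_{\K}}$ for a Katz eigenform $g$ of weight one. We need the following theorem.

\begin{Thm}[Calegari--Geraghty \cite{CG}, Calegari--Specter \cite{CS}]\label{unram}
Let $M\ge5$ be prime to $p$. Let $\mathbb{T}$ be a local component of the algebra generated by the Hecke and diamond operators prime to $Mp$ on the Katz forms of weight one on $\Gamma_1(M)$. If the residual representation is absolutely irreducible, then the associated representation $G_{\Q}\to\GL_2(\mathbb{T})$ is unramified at every prime not dividing $M$, including $p$.
\end{Thm}

\subsection{Forms of weight one are not traces}

For a finite set $Q$ of primes, let $\Delta_Q$ be the Sylow $p$-subgroup of $\prod_{q\in Q}(\Z/q)^\times$.

\begin{Prop}\label{TW}
Let $f\ne0$ be a Katz form of weight one on $\Gamma_1(M)$, where $M\ge5$ and $p\nmid M$. Suppose that $f$ is a generalized eigenvector with Galois representation $r$, and that $r|_{G_{\K}}$ is a twist of an irreducible representation $\sigma$. Let $E\subset\F$ be a finite set, and assume that $\sigma(G_{\K(\mu_{p^\infty})})$ contains more than $2|E|$ scalars. Then there is a finite set $Q$ of primes, avoiding any given finite set, with the following properties.
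\begin{enumerate}
\item[(i)] Each $q\in Q$ satisfies $q\equiv1\pmod p$ and splits in $\K$. For some $\fq\mid q$, no eigenvalue of $\sigma(\Fr_\fq)$ lies in $E$.
\item[(ii)] There is no Katz form $f'$ of weight one on $\Gamma_1(M\prod_{q\in Q}q)$ such that $f=\sum_{\delta\in\Delta_Q}\langle\delta\rangle f'$.
\end{enumerate}
\end{Prop}

\begin{proof}
We work over a sufficiently large finite field $k\subset\F$. Let $W=\mathrm{ad}^0r$, and let $S$ be the set of primes dividing $M$. Let $\mathrm{Sel}_Q\subset H^1(G_{\Q},W)$ consist of the classes which are trivial at $S$ and unramified outside $S\cup Q$, in particular at $p$. Let $\mathrm{Sel}^*_Q\subset H^1(G_{\Q},W(1))$ be the dual Selmer group. Put $b=\max(1,\dim\mathrm{Sel}^*_\emptyset)$, and let $s\ge1$.

First we find a set $Q$ of $b$ primes $q\equiv1\pmod{p^s}$ which satisfy (i), such that each $r(\Fr_q)$ has distinct eigenvalues and $\mathrm{Sel}^*_Q=0$. This is the usual choice of Taylor--Wiles primes (cf.\ \cite[Theorem 2.49]{DDT}), with one more condition.

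Let $\Gamma=\sigma(G_{\K(\mu_{p^s})})$. Since $r$ is unramified at $p$ and $\K(\mu_{p^s})/\K$ is totally ramified above $p$, the group $\Gamma$ is irreducible. Let $\K'$ be the extension of $\K(\mu_{p^s})$ cut out by $\sigma$. An inertia group above $p$ is central in $\mathrm{Gal}(\K'/\K)$, and it acts on $W(1)$ through non-trivial scalars. So $H^1(\K'/\K,W(1))=0$. As $p$ is odd, a non-zero class $c\in H^1(G_{\Q},W(1))$ therefore stays non-zero on $G_{\K'}$. Its values there span a non-zero $\Gamma$-stable subspace $W_0$.

There is a $\gamma\in G_{\K(\mu_{p^s})}$ such that $\sigma(\gamma)$ has distinct eigenvalues and $W_0\not\subset(\gamma-1)W$. Indeed, if $p\nmid|\Gamma|$, take $0\ne w\in W_0$, and use Burnside's theorem to find $\gamma$ with $\mathrm{tr}(\sigma(\gamma)w)\ne0$. If $p\mid|\Gamma|$, then $W$ is irreducible by Dickson's classification, and any $\gamma$ with distinct eigenvalues will do.

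We now multiply $\gamma$ by an element whose image in $\Gamma$ is scalar, so that neither eigenvalue lies in $E$. At most $2|E|$ scalars fail to achieve this. Next we multiply it by an element of $G_{\K'}$, so that $c(\gamma)\notin(\gamma-1)W$. By the Chebotarev theorem over $\K$, there are infinitely many primes $q$ with the required properties at which $c$ is non-zero. Repeating this gives $Q$.

Secondly we bound a deformation ring. Let $R_Q$ be the universal ring for deformations of $r$ to $k$-algebras which have determinant $\det r$ and are unramified outside $S\cup Q$. Let $\fm$ be its maximal ideal. We have $H^0(W)=H^0(W(1))=0$. In the Greenberg--Wiles formula, the place $p$ contributes $0$, the infinite place contributes $-1$, and each $q\in Q$ contributes $1$. Hence
$$
\dim\mathrm{Sel}_Q=b-1-\sum_{v\in S}\dim H^0(G_{\Q_v},W).
$$
We add framings at $S$, as in \cite[\S3.2]{Ki}. The framed ring is a power series ring over $R_Q$ in $u=4|S|-1$ variables. Over the completed tensor product of the local framed rings at $S$, it is generated by
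$$
\dim\mathrm{Sel}_Q+\sum_{v\in S}\dim H^0(G_{\Q_v},\mathrm{ad}\,r)-1=b+|S|-2
$$
elements. Each local framed ring with fixed determinant has dimension $3$ over $k$ \cite[Theorem 2.5]{Sh}. So the framed ring is a quotient of a ring of dimension $u+b-1$ which does not depend on $Q$. Comparing Hilbert--Samuel functions, we get
\begin{equation}\label{growth}
\dim_kR_Q/\fm^j\le C\,j^{\,b-1}\qquad(j\ge1),
\end{equation}
with $C$ independent of $Q$ and $s$.

Finally we prove (ii) for large $s$. Let $\overline\Delta\simeq(\Z/p^s)^b$ be the largest quotient of $\Delta_Q$ of exponent $p^s$. Let $Y$ be the generalized eigenspace for $r$ in the forms of weight one on $\Gamma_1(M\prod q)$ on which the diamond operators at $Q$ act through $\overline\Delta$. We twist the representation of Theorem \ref{unram} by a character of $p$-power order, so that its determinant becomes $\det r$. This makes $Y$ an $R_Q$-module.

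Multiplication by the Hasse invariant embeds $Y$ in the forms of weight $p$, which lift to characteristic zero. The standard properties of Taylor--Wiles primes in that weight have two consequences. The action of $\overline\Delta$ comes from $R_Q$, through the inertia groups at $Q$. And the eigenspace at level $\Gamma_1(M)\cap\Gamma_0(\prod q)$ is old at $Q$, so that $\dim Y^{\overline\Delta}\le d$ with $d$ independent of $Q$ and $s$.

Let $I\subset\fm$ be the ideal generated by the elements $\delta-1$ with $\delta\in\Delta_Q$. The dual module $Y^*$ satisfies $\dim Y^*/IY^*\le d$. Hence it is generated by $d$ elements, and $\fm^dY^*\subset IY^*$. Moreover $I^{bp^s}Y^*=0$. By \eqref{growth},
$$
\dim Y\le d\,C\,(d\,b\,p^s)^{b-1}.
$$
If (ii) fails, then $f$ is the sum of the $\overline\Delta$-translates of an element of $Y$. Since $f\ne0$, this element generates a free $k[\overline\Delta]$-module. Then $\dim Y\ge p^{sb}$, which is impossible for large $s$.
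\end{proof}

\subsection{Fourier--Jacobi coefficients are traces}

Let $q\equiv1\pmod p$ be a prime, and let $\GL_2\subset\GL_{2n}$ be the middle block. In $\GL_2(\Q_q)$ we consider
$$
a=\mathrm{diag}(q,1),\qquad
\Delta=\{\mathrm{diag}(\delta,\delta^{-1})\mid\delta\in\Z_q^\times\text{ of $p$-power order}\}.
$$
We put $\mathrm{Tr}_q=\sum_{\delta\in\Delta}\delta$. The following lemma is a case of the Brauer homomorphism of \cite{TV}.

\begin{Lem}\label{Smith}
Let $v$ be a spherical generalized eigenvector, with Hecke polynomial $P$, in a representation of $\GL_{2n}(\Q_q)$. Let $M$ be the representation generated by $v$. Then $P(a)^ev\in\mathrm{Tr}_qM$ for some $e\ge1$.
\end{Lem}

\begin{proof}
For a spherical vector $w\in M$, the vector $T_iw$ is a sum over the lattices of index $q^i$ between $\Z_q^{2n}$ and $q\Z_q^{2n}$. The group $\Delta$ permutes the terms. It acts freely on the lattices which do not split along its eigenspaces, so these contribute an element of $\mathrm{Tr}_qM$.

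The split lattices give the Hecke operators of $\GL_1\times\GL_1\times\GL_{2n-2}$. Hence
$$T_iw\equiv(T_i'+aT_{i-1}')w\pmod{\mathrm{Tr}_qM}.$$
Here $T'_i$ is the sum over the split lattices of index $q^i$ which contain the $n$-th basis vector. It commutes with $a$, and $T'_{-1}=T'_{2n}=0$. The sum $\sum(-1)^ia^{2n-i}T_iw$ therefore telescopes, and it lies in $\mathrm{Tr}_qM$.

Since $q=1$ in $\F$, the polynomial $\sum(-1)^iT_iX^{2n-i}-P(X)$ is nilpotent on the Hecke module generated by $v$. The lemma follows.
\end{proof}

Let $E$ be the finite set of all eigenvalues of the elements in the image of $\rho\otimes\eta^{m-1}$. The next proposition is the key to the proof.

\begin{Prop}\label{key}
Suppose that $\sigma$ occurs in $\cJ$, and that $\det\sigma$ has order greater than $8|E|$ on the inertia group at some $\fl$. Then $\sigma$ is reducible.
\end{Prop}

\begin{proof}
Suppose that $\sigma$ is irreducible. As in the proof of Proposition \ref{TW}, the group $\sigma(G_{\K(\mu_{p^\infty})})$ is irreducible. By Dickson's classification, the abelianization of its projective image has order at most $4$. Since this group has more than $8|E|$ determinants, it contains more than $2|E|$ scalars.

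Choose $h\in\cJ\cap\cA_{1,\sigma}$ as in Lemma \ref{GL2}, with $h(\cdot,1)\ne0$. It is a finite sum of $\sigma$-components of iterated Fourier--Jacobi coefficients of forms $v\in V$. Choose $M$ prime to $p$ and so divisible that all these summands have level $M$, and all the data defining them are unramified outside $Mp$. Let $f$ be as in Lemma \ref{GL2}. Apply Proposition \ref{TW} to one of its non-zero generalized eigencomponents. We obtain a set $Q$ of primes not dividing $MpD$.

Consider one of the summands of $h$. By \eqref{model}, it has the form $\lambda(v)$, where $\lambda:V\to\cA_{1,\sigma}$ is a linear map which factors through $J^{m-1}(V)$ at the primes of $Q$. For $q\in Q$, the map $\lambda$ is equivariant for the middle $\GL_2(\Q_q)$ up to an unramified character of the determinant. In particular it commutes with $\Delta$, and $a\lambda(w)=\eta(\fq)^{m-1}\lambda(aw)$.

Let $P$ and $P'$ be the characteristic polynomials of $\Fr_\fq$ in $\rho\otimes\eta^{m-1}$ and in $\sigma$. Let $M_q$ be the span of the $\GL_{2m}(\Q_q)$-translates of $v$. We apply Lemma \ref{Smith} to $v$ and to $\lambda(v)$. For large $e$, it shows that both $P(a)^e\lambda(v)$ and $P'(a)^e\lambda(v)$ lie in $\mathrm{Tr}_q\lambda(M_q)$. By property (i) of $Q$, the polynomials $P$ and $P'$ are coprime. Hence
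$$\lambda(v)=\mathrm{Tr}_q\lambda(v')\quad\text{for some }v'\in M_q.$$
The vector $v'$ is still a spherical generalized eigenvector at the other primes of $Q$. So we can repeat the argument at each of them.

Adding up the summands, we get $h=\big(\prod_{q\in Q}\mathrm{Tr}_q\big)h'$, where $h'\in\cA_1$ has level $M$ away from $Q$. After averaging, we may assume that $h'$ is fixed by the pro-$q$ Iwahori subgroup for each $q\in Q$. Then $h'(Mz,1)=f'(q^p)$, with $f'$ of weight one on $\Gamma_1(M^2\prod q)$. The groups $\Delta$ lie in $\SL_2$, so they act on $f'$ by the diamond operators. Thus $f=\sum_{\delta\in\Delta_Q}\langle\delta\rangle f'$. Projecting to the chosen eigencomponent, we contradict property (ii).
\end{proof}

\section{Proofs of the main results}

\subsection{Local components}

\begin{Prop}\label{string}
Let $\pi$ be an irreducible $\GL_{2m}(\Q_\ell)$-subquotient of $V$ whose supercuspidal support consists of unramified characters. Then $\pi$ is a subquotient of $\xi\times\pi'$, where $\xi$ is an unramified character of $\GL_m(\Q_\ell)$ and $\pi'$ is irreducible.
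\end{Prop}

\begin{proof}
It suffices to show that the multisegment of $\pi$ has a segment of length at least $m$. Suppose that it does not. Take a supercuspidal representation of $\GL_2(\Q_\ell)$ whose central character has order greater than $8|E|$ on $\Z_\ell^\times$. By Lemma \ref{local} (1), $J^{m-1}(V)$ has a non-zero component in its block. By \eqref{separate}, so does $\cJ$.

By (F3), some $\sigma$ occurring in $\cJ$ is irreducible at $\fl$, and $\det\sigma$ has order greater than $8|E|$ on the inertia group. This contradicts Proposition \ref{key}.
\end{proof}

Finitely many elements of $V$ generate an admissible $G_{m,\Sigma}$-module. It therefore has finite length \cite[II.5.10]{Vi1}.

\begin{Lem}\label{match}
Suppose that $\sigma$ occurs in $\cJ$. For almost all $\fl$, there is an irreducible subquotient $\pi$ of $V$ with the following properties. Its roots are the eigenvalues of $\rho(\Fr_\fl)$, and $J^{m-1}(\pi)$ has a generic irreducible subquotient whose roots are the eigenvalues of $\sigma(\Fr_\fl)$.

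Moreover, $\sigma(\gamma)$ and $(\rho\otimes\eta^{m-1})(\gamma)$ have a common eigenvalue for every $\gamma\in G_{\K}$.
\end{Lem}

\begin{proof}
Let $0\ne h\in\cJ\cap\cA_{1,\sigma}$. It is obtained from finitely many elements of $V$. Let $M$ be the representation of $\GL_{2m}(\Q_\ell)$ which they generate. The representation of $\GL_2(\Q_\ell)$ generated by $h$ is a subquotient of a finite sum of copies of $J^{m-1}(M)$. It has a non-zero Whittaker functional, because a non-zero form of weight one is not constant. The first assertion now follows from (F1) and the exactness of $J$.

The second assertion follows from Proposition \ref{string}, Lemma \ref{local} (2) and the Chebotarev theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

First we prove (b). We claim that $\SL_m(\Q_\ell)$ acts trivially on $\mathrm{Co}(V)$. Here we form $\mathrm{Co}$ with the character of $N_m(\Q_\ell)$ given by the identity matrix. Let $v\in V$ and $s\in SU(1_m)(\Q_\ell)$, and put $w=v-\lv(s)v$.

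If $H>0$ is $\ell$-adically close to $1_m$, then some element of $SU(H)(\Q_\ell)$ is so close to $s$ that it has the same effect on $v$. By genus invariance, $a(H;gw)=0$ for all such $H$ and all $g$ trivial at $\ell$. So the average of $w$ against the character, over a large compact subgroup of $N_m(\Q_\ell)$, is zero. This proves the claim.

Let $\sigma$ occur in $\cJ$, and let $\pi$ be as in Lemma \ref{match}. By Proposition \ref{string}, $\pi$ is a subquotient of some $\xi\times\pi'$. By \eqref{Wh} we have $\mathrm{Co}(\pi)\ne0$. So $\mathrm{Co}(\pi)=\xi\otimes\pi'$ by Lemma \ref{local} (3), and the claim shows that $\pi'$ is a character.

By Lemma \ref{local} (2), the element $\Fr_\fl$ then has the same eigenvalues in $\rho$ and in $\sigma\otimes\eta^{1-m}\otimes[m]$. This holds for almost all $\fl$, so the two representations are isomorphic. Together with Lemma \ref{GL2}, this proves (b).

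\medskip
Next we prove (a). There are $v\in V$ and $H>0$ such that the function
$$
\phi_v(u)=a(H;\lv(u)v)\qquad(u\in U(H)(\A))
$$
is not invariant under $SU(H)(\A)$. This function is a mod $p$ automorphic form on the definite group $U(H)$. By (F2) it has a generalized eigencomponent $\phi$ which is not $SU(H)(\A)$-invariant. Let $\tau_0$ be the Galois representation of $\phi$.

Choose a finite set $\Sigma$ of primes $\fl$ at which all the data are unramified, such that the elements $\Fr_\fl$ represent all conjugacy classes in the image of $\rho\oplus\tau_0\oplus\eta\oplus\varepsilon$. Let $M$ be the $G_{m,\Sigma}$-module generated by $v$. Let $\Psi$ be the $\prod_\Sigma\GL_m(\Q_\ell)$-module generated by $\phi$. It is a subquotient of $\mathrm{Co}(M)$. Let $\Psi_0\subsetneq\Psi$ be the submodule of $SU(H)(\A)$-invariant functions. Let $\bigotimes\tau_\fl$ be an irreducible submodule of $\Psi/\Psi_0$.

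No $\tau_\fl$ is a character. Otherwise the perfect group $\SL_m(\Q_\ell)$ would act unipotently, hence trivially, on the preimage of this submodule in $\Psi$. By strong approximation for $SU(H)$, the preimage would then lie in $\Psi_0$.

There is an irreducible subquotient $\bigotimes\pi_\fl$ of $M$ such that each $\tau_\fl$ is a subquotient of $\mathrm{Co}(\pi_\fl)$. By Proposition \ref{string} and Lemma \ref{local} (3), $\pi_\fl$ is a subquotient of $\xi_\fl\times(\xi_\fl^{-1}\otimes\tau_\fl)$ for an unramified character $\xi_\fl$, and $\mathrm{Co}(\pi_\fl)=\tau_\fl$. Let $\alpha_\fl$ be attached to $\xi_\fl$ as in Lemma \ref{local} (2). By (F1), the eigenvalues of $\rho(\Fr_\fl)$ are
\begin{equation}\label{roots}
\alpha_\fl,\ \alpha_\fl\ell,\ \dots,\ \alpha_\fl\ell^{m-1},\quad
\text{together with the eigenvalues of }\ \alpha_\fl^{-1}\ell^m\,\tau_0(\Fr_\fl).
\end{equation}
It remains to show that the numbers $\alpha_\fl$ are the values of a single character.

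Since $\tau_\fl$ is not a character, no element $\mathrm{diag}(1,\dots,1,z)$ with $z\ne1$ acts trivially on it. By \eqref{Wh}, the central subgroup $1+\ell\Z_\ell$ of $\GL_2(\Q_\ell)$ acts on $J^{m-1}(\pi_\fl)$ with characters of arbitrarily large order. By Lemma \ref{local} (2), $J^{m-1}(\pi_\fl)$ therefore has a non-zero component in a block $\mathfrak{B}_\fl$ of the following kind. Its supports consist of an unramified character and a character of order greater than $8|E|$ on $1+\ell\Z_\ell$.

The center of $\mathfrak{B}_\fl$ contains the element $x_\fl$ whose value is the root given by the unramified character. By Lemma \ref{local} (2), the operator $x_\fl-\alpha_\fl\,\eta(\fl)^{m-1}$ is nilpotent on the $\mathfrak{B}_\fl$-component of $J^{m-1}(\pi_\fl)$. The same lemma applies to every constituent of $M$. Since $M$ has finite length, each $x_\fl$ satisfies a polynomial equation on the $\prod\mathfrak{B}_\fl$-component of $J^{m-1}(M)$. So this component contains a common eigenvector of the $x_\fl$, with eigenvalues $\alpha_\fl\,\eta(\fl)^{m-1}$. By \eqref{separate}, so does the corresponding component of $\cJ$.

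By (F3), there is a representation $\sigma$ occurring in $\cJ$ with the following property. At every $\fl\in\Sigma$, its semisimplification is the sum of the unramified character with value $\alpha_\fl\,\eta(\fl)^{m-1}$ and a character of order greater than $8|E|$ on the inertia group. By Proposition \ref{key}, $\sigma=\chi_1\oplus\chi_2$ is reducible.

By Lemma \ref{match}, the kernel of $\rho\otimes\eta^{m-1}$ is contained in $\ker\chi_1\cup\ker\chi_2$. A group is not the union of two proper subgroups, so we may assume that $\chi_1$ is trivial on this kernel. Then $\chi_1$ is unramified at $\Sigma$. Hence the character $\chi=\chi_1\eta^{1-m}$ satisfies $\chi(\Fr_\fl)=\alpha_\fl$ for all $\fl\in\Sigma$, and it factors through the image of $\rho\oplus\eta$. By \eqref{roots}, the choice of $\Sigma$, and the Brauer--Nesbitt theorem,
$$
\rho\simeq(\chi\otimes[m])\oplus(\tau_0\otimes\chi^{-1}\varepsilon^m).
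$$
This completes the proof of Theorem \ref{main1}. \hfill$\square$

\subsection{Proof of Theorem \ref{main2}}

Let $\Lambda_m^+$ be the set of positive definite Hermitian matrices with $h_{jj}\in\Z$ and $\sqrt{-D}\,h_{jl}\in\cO_{\K}$. For $H\in\Lambda_m^+$, put $\gamma(H)=(-D)^{m/2}\det H$. For a prime $v$, let $\mathcal{F}_v(H,X)\in\Z[X]$ be the polynomial of the Siegel series. It has constant term $1$ and degree $e=\mathrm{ord}_v\gamma(H)$. Put
$$\widetilde{\mathcal{F}}_v(H,X)=X^e\mathcal{F}_v(H,v^{-m}X^{-2}).$$
For $v\nmid D$, it is invariant under $X\mapsto\chi_{\K}(v)X^{-1}$ \cite[\S2]{Ik2}.

\begin{Thm}[Ikeda \cite{Ik2}]
Let $m$ be even, and let $f=\sum a_f(N)q^N$ be a primitive form in $S_{2k+1}(\Gamma_0(D),\chi_{\K})$. Define $\alpha_v$ by $a_f(v)=v^k(\alpha_v+\chi_{\K}(v)\alpha_v^{-1})$. Then
$$
I(f)=\sum_{H\in\Lambda_m^+}|\gamma(H)|^k\prod_{v\mid\gamma(H)}\widetilde{\mathcal{F}}_v(H,\alpha_v)\,q^H
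$$
is a Hermitian cusp form of level one and weight $2k+m$. If it is non-zero, it extends to an adelic eigenform. The standard $L$-function of this eigenform is a product of $m$ consecutive shifts of $L(s,f)L(s,f\otimes\chi_{\K})$.
\end{Thm}

We take $2k+1=p$. The primitive forms are a basis of $S_p(\Gamma_0(D),\chi_{\K})$, and we extend $I$ linearly.

For $v\ne D$, the symmetry of $\widetilde{\mathcal{F}}_v$ shows that $v^{ke}\widetilde{\mathcal{F}}_v(H,\alpha_v)$ is a polynomial in $a_f(v)$ with coefficients in $\Z_{(p)}$. For $v=p$ this uses $2k\ge m$. For $v=D$ it is a Laurent polynomial over $\Z_{(p)}$ in the $p$-unit $a_f(D)$. Hence, for every $f$,
$$
a(H;I(f))=a_{t_Hf}(1).
$$
Here $t_H$ is a polynomial over $\Z_{(p)}$ in $U_D^{\pm1}$ and in the operators $T_v$ with $v\mid\gamma(H)$.

Since $p\ge5$, the form $g(q^p)$ lifts to some $f\in S_p(\Gamma_0(D),\chi_{\K})$ with coefficients in $\cO$. We may take $f$ in the span of the primitive forms with residual representation $r_g$. Put $F=I(f)$. It has weight $m+p-1$ and coefficients in $\cO$, and its Galois representations are as stated.

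Suppose that $p\nmid\gamma(H)$. Then $t_H$ does not involve $T_p$, so $t_Hf$ is congruent to a series in $q^p$. Hence $a(H;F)\equiv0$. This shows that $\varTheta(F)\equiv0$.

Finally we show that $F\not\equiv0$. If $p$ is inert, put $N_0=1$. If $p$ splits, let $N_0$ be an inert prime with $a_g(N_0)\ne0$. Such a prime exists, since otherwise $r_g\simeq r_g\otimes\chi_{\K}$, and $r_g|_{G_{\K}}$ would be reducible.

In both cases $-pN_0$ is a square modulo $D$, say $pN_0+b^2=Dc$. Let $H_1$ be the binary Hermitian matrix with diagonal entries $1$, $c$ and upper right entry $b/\sqrt{-D}$. Then $\gamma(H_1)=-pN_0$. We add $(m-2)/4$ blocks in $\Lambda_4^+$ with $\gamma=1$, as in the proof of \cite[Theorem 3.3]{NT}. This gives $H\in\Lambda_m^+$ with $\gamma(H)=-pN_0$. For this matrix $t_H=T_pT_{N_0}$, and
$$
a(H;F)=a_f(pN_0)\equiv a_g(N_0)\ne0 .
$$
This completes the proof of Theorem \ref{main2}. \hfill$\square$

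\end{document}
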